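\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\pa}{\partial}
\newcommand{\CI}{C^\infty}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sphere}{\mathbb{S}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\loc}{{\mathrm{loc}}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Inverting the local geodesic ray transform by scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Uhlmann and Vasy that, in dimension at least three, the geodesic X-ray transform is stably invertible near a strictly convex boundary point. A rescaling argument reduces the theorem to the injectivity of the Euclidean X-ray transform. No pseudodifferential calculus is used, and the exponential weight in the stability estimate improves to a polynomial one.
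\end{abstract}

\maketitle

\section{Introduction}
Let $(\tilde X,g)$ be a smooth Riemannian manifold of dimension $n\geq3$, and let $X=\{\rho>0\}$ be a domain, with smooth defining function $\rho$, whose boundary is strictly convex at a point $p$. Uhlmann and Vasy \cite{UV} showed that a function is stably determined near $p$ by its integrals over short geodesics. The purpose of this paper is to prove their theorem by elementary means.

We keep their notation. If $O\subset\overline X$ is relatively open, $\cM_O$ is the set of geodesic segments in $O$ with endpoints on $\pa X$, and $If(\gamma)$ is the integral of $f$ over $\gamma$. We regard $\cM_O$ as an open subset of the manifold $\cM$ of geodesics of the ambient space near $p$. The spaces $H^s(O)$ and $H^s(\cM_O)$ consist of restrictions and carry the quotient norms. A function is in $H^s_\loc(O)$ if it is $H^s$ near each point of $O$, points of $\pa X$ included.

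\begin{thm*}
There are $c_0>0$ and $\tilde x\in\CI(\tilde X)$, with $\tilde x(p)=0$ and $d\tilde x(p)=-d\rho(p)$, such that the following holds. For $0<c\leq c_0$ put $x=\tilde x+c$ and $O_c=\{x>0\}\cap\overline X$. For every $s\geq0$ there are $N$ and $C$, independent of $c$, such that
\begin{equation}\label{eq:main}
\|x^Nf\|_{H^{s-1}(O_c)}\leq C\|If\|_{H^s(\cM_{O_c})},\qquad f\in H^s_\loc(O_c).
\end{equation}
In particular the local transform is injective on $H^s(O_c)$, and for every $\digamma>0$
\begin{equation}\label{eq:exp}
\|e^{-\digamma/x}f\|_{H^{s-1}(O_c)}\leq C_\digamma\|If\|_{H^s(\cM_{O_c})},\qquad f\in e^{\digamma/x}H^s(O_c).
\end{equation}
\end{thm*}

The last sentence is the main theorem of \cite{UV}. It follows from \eqref{eq:main} because $x^{-N}e^{-\digamma/x}$ extends smoothly by zero across $x=0$. Note that $c_0$ depends on neither $s$ nor $\digamma$. Global injectivity under a convex foliation then follows by layer stripping, as in \cite{UV}.

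\begin{rem*}
The constants are also uniform when $X$ is replaced by $\{\rho>\rho_0\}$ with $\rho_0$ small, and under small perturbations of $g$; see Remark~\ref{rem:uniform}. They come from a compactness argument and are not explicit, and we do not recover the particular reconstruction formula of \cite{UV}.
\end{rem*}

The proof in \cite{UV} conjugates an averaged transform by $e^{\digamma/x}$ and places it in Melrose's scattering calculus \cite{M}. It then proves ellipticity of the symbol at $x=0$ by a computation with Gaussians, and removes the error of a parametrix. Later treatments streamline this scheme by using oscillatory integrals \cite{SUV} or a semiclassical parameter \cite{V}; see also \cite[Lecture~8]{HJS}, and \cite{B} for a quantitative version. Each of them inverts an exponentially conjugated operator in a scattering or semiclassical algebra. For analytic metrics there is a support theorem due to Krishnan \cite{K}.

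Our argument has no conjugation, boundary symbol or parametrix. We measure $f$ on boxes of size $r^2\times r$ at height $x\sim r^2$, give such a box the weight $r^k$, and take the supremum. If the estimate failed for arbitrarily small $c$, we could pick a box that nearly attains the supremum and dilate it to unit size. In the limit the geodesics become the parabolas $(x+\lambda t+t^2,y+t\omega)$, which are straight lines in the coordinates $(x-|y|^2,y)$. Interior ellipticity provides a non-zero limit function, and the weight makes it decay as $x\to\infty$. Its integrals over the parabolas vanish, which contradicts the Fourier slice theorem.

Several ingredients are borrowed. The function $\tilde x$ and the averaging over nearly tangent geodesics come from \cite{UV}. We use slopes of size $\sqrt x$, a choice which is mentioned in a remark in \cite[Section~3]{UV} and set aside there because its model operator is not a convolution. A parabolic scaling also appears in \cite{V}. Interior ellipticity of such averages, and its use with compactness to prove stability, go back to Stefanov and Uhlmann \cite{SU}; see also \cite{FSU}. Rescaling at a near-maximum to reach a Liouville theorem is the method of Simon's proof of the Schauder estimates \cite{S}. Slicing by hyperplanes is the classical way to treat exterior data in $\RR^n$, $n\geq3$. What seems to be new is that these suffice for the local theorem.

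\section{Estimates on the half space}
Write $z=(x,y)\in\RR\times\RR^{n-1}$ for points and $v=(v_0,v')$ for vectors, and let $\HH=\{x>0\}$. Sobolev norms are taken on $\RR^n$ unless another space is indicated. For $r>0$, $b\in\RR^{n-1}$ and a distribution $F$ on $\HH$, put
$$
D_{r,b}(x,y)=(r^2x,b+ry),\qquad F_{r,b}=F\circ D_{r,b}.
$$
Fix $\phi\in\CI_c(\HH)$ with $\phi(1,0)=1$, supported within distance $1/4$ of $(1,0)$. For an integer $k\geq n+2$, which we suppress in the notation, let
$$
[F]_s=\sup_{r,b}\,r^k\|\phi F_{r,b}\|_{H^s}.
$$
The maps $D_{r,b}$ form a group, and finitely many of the sets $D_{r,b}(\{\phi\neq0\})$ cover any compact subset of $\HH$. Hence
\begin{equation}\label{eq:scale}
[F_{r,b}]_s=r^{-k}[F]_s,\qquad \|\psi F\|_{H^s}\leq C_{\psi}[F]_s\quad\text{for }\psi\in\CI_c(\HH).
\end{equation}

We need three standard facts, and include their proofs.

\begin{lemma}\label{lem:kernel}
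Let $m\in\{1,2\}$, and let $a\in\CI(\RR^n\times[0,\infty)\times\sphere^{n-1})$ be supported in a fixed compact set. For every $s\in\RR$ the operator
$$
Ku(z)=\int|w|^{m-n}\,a\Big(z,|w|,\frac w{|w|}\Big)\,u(z+w)\,dw
$$
maps $H^s$ to $H^{s+m}$, with norm at most $C\|a\|_{C^l}$ for some $l$.
\end{lemma}

\begin{proof}
Split the kernel $K(z,w)$ smoothly into pieces on which $|w|\sim2^{-j}$. The Fourier transform of such a piece in $(z,w)$ is $O(\langle\xi\rangle^{-L}2^{-jm}\langle2^{-j}\zeta\rangle^{-L})$ for every $L$. Summing gives $|\hat K(\xi,\zeta)|\leq C\langle\xi\rangle^{-L}\langle\zeta\rangle^{-m}$. Since
$$
\widehat{Ku}(\eta)=(2\pi)^{-n}\int\hat K(\eta-\zeta,-\zeta)\hat u(\zeta)\,d\zeta
$$
and $\langle\eta\rangle^{s+m}\leq C\langle\eta-\zeta\rangle^{|s+m|}\langle\zeta\rangle^{s+m}$, Young's inequality finishes the proof.
\end{proof}

Let $\cK$ be the set of even functions $\kappa\in\CI(\RR^n\setminus0)$ which are homogeneous of degree $1-n$ and supported in $\{|v_0|\leq|v'|\}$. Call $\kappa$ \emph{elliptic} if $\kappa\geq0$, and $\kappa>0$ where $v_0=0$. Fix an even $h\in\CI_c(\RR)$ with $h(0)=1$, $\hat h\geq0$ and $\hat h(0)>0$, for instance a multiple of the convolution square of an even bump function.

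\begin{lemma}\label{lem:conv}
If $\kappa\in\cK$ is elliptic and $Pu(z)=\int\kappa(w)h(|w|)u(z+w)\,dw$, then $\|u\|_{H^{s-1}}\leq C\|Pu\|_{H^s}$ for all compactly supported distributions $u$.
\end{lemma}

\begin{proof}
In polar coordinates one sees that $P$ is the Fourier multiplier
$$
\tfrac12\int_{\sphere^{n-1}}\kappa(\vartheta)\,\hat h(\vartheta\cdot\zeta)\,d\vartheta,
$$
whose integrand is non-negative. As $n\geq3$, there is a unit vector $\vartheta_*$ orthogonal to both $\zeta$ and $(1,0)$. For a small $\epsilon>0$ independent of $\zeta$, the integrand is at least $\epsilon$ on $\{|\vartheta-\vartheta_*|<\epsilon,\ |\vartheta\cdot\zeta|<\epsilon\}$. This set has measure at least $C^{-1}\langle\zeta\rangle^{-1}$.
\end{proof}

\begin{lemma}\label{lem:liouville}
Let $F$ be continuous on $\HH$, with $|F|\leq Cx^{-k/2}$. If
$$
\int_\RR F(r^2+t^2,b+t\omega)\,dt=0\qquad\text{for all }r>0,\ b\in\RR^{n-1},\ \omega\in\sphere^{n-2},
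$$
then $F=0$.
\end{lemma}

\begin{proof}
Given $(x_0,y_0)\in\HH$, let $G(y)=F(x_0+|y|^2,y_0+y)$. This function is continuous and integrable on $\RR^{n-1}$. If $b\perp\omega$, then $G(b+t\omega)=F(x_0+|b|^2+t^2,y_0+b+t\omega)$, so $G$ integrates to zero over every line. As $n-1\geq2$, each $\eta\in\RR^{n-1}$ is orthogonal to some $\omega$, and integrating first in that direction gives $\hat G(\eta)=0$. Thus $F(x_0,y_0)=G(0)=0$.
\end{proof}

\section{Proofs}
Let $q\in\CI(\tilde X)$ equal the squared distance to $p$ near $p$, and have a positive lower bound away from $p$. Put $\tilde x=-\rho-\epsilon q$, where $\epsilon>0$ is so small that the Hessian of $\tilde x$ is positive definite on $T_p\pa X$. Then $\tilde x\leq0$ on $\overline X$, and $O_c$ lies within distance $C\sqrt c$ of $p$. Complete $\tilde x$ to coordinates $(\tilde x,y)$ centered at $p$, and write the geodesic equations as
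$$
\ddot{\tilde x}=\Gamma_0(\tilde x,y;\dot{\tilde x},\dot y),\qquad\ddot y=\Gamma'(\tilde x,y;\dot{\tilde x},\dot y).
$$
The right sides are quadratic forms in the velocity. After a linear change of $y$ we have $\Gamma_0(0,0;0,\omega)=2|\omega|^2$.

We take $\cM$ to be the manifold of maximal geodesics of a strongly convex ball $U$ about $p$. By continuity, if $U$ and $\mu_0>0$ are small, then:
\begin{itemize}
\item[(a)] on geodesics of $U$, $\dot\rho=0$ implies $\ddot\rho<0$, so each of them meets $\overline X$ in a connected set;
\item[(b)] $\ddot{\tilde x}\geq1$ along any geodesic of $U$ which at some point has velocity $(\mu,\omega)$ with $|\mu|\leq\mu_0$ and $|\omega|=1$.
\end{itemize}
Using the coordinates $(x,y)=(\tilde x+c,y)$ and extending by zero, we regard functions on $O_c$ as functions on $\HH$.

Let $\theta=(r,b,c)$ and $|\theta|=\max(r,|b|,|c|)$. The curve $D_{r,b}(x(t),y(t))$ is a geodesic exactly when
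\begin{equation}\label{eq:ode}
\ddot x=\Gamma_0(r^2x-c,b+ry;r\dot x,\dot y),\qquad \ddot y=r\Gamma'(r^2x-c,b+ry;r\dot x,\dot y).
\end{equation}
This system is smooth in $\theta$ near $0$, and at $\theta=0$ it reads $\ddot x=2|\dot y|^2$, $\ddot y=0$. Below, either $r>0$ or $\theta=0$. Let $E_\theta(z,v)$ be the position at time $1$ of the solution with initial data $(z,v)$. Thus
$$
E_0(z,v)=z+v+(|v'|^2,0).
$$
Fix $\delta>0$ so small that, for $|\theta|\leq\delta$ and $|z|\leq2$, the map $E_\theta(z,\cdot)$ is a diffeomorphism of $\{|v|\leq7\}$ onto its image and differs from $E_0(z,\cdot)$ by at most $1/4$ there. For $D=D_{2^j,0}$ and $\theta_j=(2^jr,b,c)$, equation \eqref{eq:ode} gives
\begin{equation}\label{eq:selfsim}
E_\theta(z,Dv)=DE_{\theta_j}(D^{-1}z,v).
\end{equation}

Choose a radial $\chi_0\in\CI_c(\RR^{n-1})$ equal to $1$ for $|v'|\leq2$ and to $0$ for $|v'|\geq4$. Let $\chi(v')=\chi_0(v')-\chi_0(2v')$, and $\chi_j(v')=\chi(2^{-j}v')$ for $j\geq1$. For $\kappa\in\cK$ and $|\theta|\leq\delta$ define
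$$
A_{\theta,j}F(z)=\phi(z)\int\kappa(v)\chi_j(v')F(E_\theta(z,v))\,dv,\qquad A_\theta=\sum_{j\geq0,\ 2^jr\leq\delta}A_{\theta,j}.
$$
If $J$ is the last index in the sum, the substitution $v=t(\lambda,\omega)$, with $|\lambda|\leq1$ and $\omega\in\sphere^{n-2}$, gives
\begin{equation}\label{eq:polar}
A_\theta F(z)=\frac{\phi(z)}2\int\kappa(\lambda,\omega)\int_\RR\chi_0(2^{-J}t\omega)\,F\big(E_\theta(z,t(\lambda,\omega))\big)\,dt\,d\lambda\,d\omega.
\end{equation}
For $\theta=0$ all $j$ occur, and the factor $\chi_0$ is absent.

\begin{prop}\label{prop:interior}
Let $|\theta|\leq\delta$ and $[F]_{-2}<\infty$.
\begin{itemize}
\item[(i)] If $\kappa$ is elliptic and $s\geq0$, then, with $C$ independent of $\theta$,
$$
\|\phi F\|_{H^{s-1}}\leq C\big(\|A_\theta F\|_{H^s}+[F]_{s-2}\big).
$$
\item[(ii)] Let $\kappa\in\cK$ be arbitrary. If $\theta^i\to0$, $[F^i]_{-2}$ is bounded and $F^i\to F$ in $H^{-2}_\loc(\HH)$, then $A_{\theta^i}F^i\to A_0F$ in $H^{-1}$.
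\end{itemize}
\end{prop}

\begin{proof}
Consider first $j=0$. On the support of the integrand $x+v_0+|v'|^2\geq1/2$, so only the values of $F$ on a fixed compact subset of $\HH$ enter. Substitute $z+w=E_\theta(z,v)$. Then $v$ is a smooth function of $(\theta,z,w)$, and $v=w+O(|w|^2)$. Therefore $v/|w|$ is a smooth non-vanishing function of $(\theta,z,|w|,\vartheta)$, where $\vartheta=w/|w|$, and it equals $\vartheta$ at $|w|=0$. So $A_{\theta,0}$ is as in Lemma~\ref{lem:kernel}, with $m=1$ and
$$
a=\phi(z)\,\kappa(v/|w|)\,\chi_0(v')\,|\det\pa_wv|,\qquad a|_{|w|=0}=\phi(z)\kappa(\vartheta).
$$
The operator $F\mapsto P(\phi F)$ has the same form, with amplitude $\kappa(\vartheta)h(|w|)\phi(z+w)$. The two amplitudes agree at $|w|=0$, so the difference of the operators is as in Lemma~\ref{lem:kernel} with $m=2$. By \eqref{eq:scale},
\begin{equation}\label{eq:near}
\|A_{\theta,0}F-P(\phi F)\|_{H^s}\leq C[F]_{s-2}.
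\end{equation}

Now let $j\geq1$, $R=2^j$ and $D=D_{R,0}$. Replacing $v$ by $Dv$ and using \eqref{eq:selfsim},
$$
A_{\theta,j}F(z)=R^2\phi(z)\int\kappa(Rv_0,v')\,\chi(v')\,F_{R,0}\big(E_{\theta_j}(D^{-1}z,v)\big)\,dv.
$$
Here $|\theta_j|\leq\delta$, $1\leq|v'|\leq4$ and $|v_0|\leq|v'|/2$. Hence $v_0+|v'|^2\geq1/2$, and $z'=E_{\theta_j}(D^{-1}z,v)$ again stays in a fixed compact subset of $\HH$. Taking $z'$ as the variable of integration, we obtain a smooth kernel $K_j(z,z')$ applied to $F_{R,0}$. Each derivative of $\kappa(Rv_0,v')$ costs at most a factor $R$, while $\|D^{-1}\|=R^{-1}$. It follows that $|\pa_z^\alpha\pa_{z'}^\beta K_j|\leq C_{\alpha\beta}R^{2+|\beta|}$. By \eqref{eq:scale},
\begin{equation}\label{eq:far}
\|A_{\theta,j}F\|_{H^s}\leq CR^4[F_{R,0}]_{-2}=C2^{(4-k)j}[F]_{-2},
\end{equation}
which is summable because $k\geq5$.

Part (i) follows from \eqref{eq:near}, \eqref{eq:far} and Lemma~\ref{lem:conv}. For (ii), the amplitude $a$ and each kernel $K_j$ depend smoothly on $\theta$. So we may pass to the limit in each term, and by \eqref{eq:far} in the sum.
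\end{proof}

Next we check that $A_\theta$ only uses the local data.

\begin{lemma}\label{lem:data}
There are $c_1\in(0,\delta)$ and numbers $N_s$, $s\geq0$, such that for $\kappa\in\cK$, $r,c>0$, $|\theta|\leq c_1$ and $f\in H^s_\loc(O_c)$,
$$
\|A_\theta f_{r,b}\|_{H^s}\leq C_{s,\kappa}\,r^{-N_s}\|If\|_{H^s(\cM_{O_c})}.
$$
\end{lemma}

\begin{proof}
The curve in \eqref{eq:polar} is mapped by $D_{r,b}$ to the geodesic $\gamma(\tau)$, $\tau=rt$, which starts at $D_{r,b}z$ with velocity $(r\lambda,\omega)$. By (b),
$$
x(\gamma(\tau))\geq\tfrac34r^2-r|\tau|+\tfrac12\tau^2\geq\tfrac14r^2.
$$
For small $c_1$ the middle expression exceeds $c$ when $|\tau|\geq\delta$, so that $\gamma(\tau)\notin\overline X$. Since $2^{J+1}r>\delta$, the factor $\chi_0$ in \eqref{eq:polar} may be dropped.

Let $\cG\subset\cM$ be the open set of geodesics whose closure lies in $\{x>0\}$. By (a), a geodesic in $\cG$ either belongs to $\cM_{O_c}$, or misses $X$, in which case $If=0$ on it. The geodesics above lie in a fixed compact subset of $\cM$, at distance at least $r^2/C$ from the complement of $\cG$. Choose $\psi\in\CI_c(\cG)$ equal to $1$ on them, with $\|\psi\|_{C^l}\leq C_lr^{-2l}$. Then \eqref{eq:polar} says that
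$$
A_\theta f_{r,b}=\big(L_a(\psi If)\big)_{r,b},\qquad L_au(z)=\int_{S_zU}a(z,v)\,u(\gamma_{z,v})\,dv,
$$
where $a$ is supported in a fixed compact subset of the unit sphere bundle $SU$, and $\|a\|_{C^l}\leq C_lr^{-2l-2}$. The map $(z,v)\mapsto\gamma_{z,v}$ is a submersion, so $L_a$ is bounded on $H^s$ with norm at most $C\|a\|_{C^l}$, $l\geq s$. Thus, for some $N$,
\begin{equation}\label{eq:data}
\|A_\theta f_{r,b}\|_{H^s}\leq Cr^{-N}\|\psi If\|_{H^s(\cM)}.
\end{equation}
It remains to discard the geodesics that miss $X$ from the norm on the right. For $s=0$, the only case used in Proposition~\ref{prop:blowup}, this is trivial. For $s>0$ it is a question of extension by zero, which we settle at the end of the section.
\end{proof}

If $\phi f_{r,b}\neq0$, then $D_{r,b}(\supp\phi)$ meets $O_c$, and hence $|\theta|\leq C\sqrt c$. From now on $c$ is so small that this implies $|\theta|\leq c_1$. Apply Proposition~\ref{prop:interior}(i) to $f_{r,b}$, multiply by $r^k$, and use \eqref{eq:scale} and Lemma~\ref{lem:data}. For $k\geq N_s$ and $f\in H^s_\loc(O_c)$ we get
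\begin{equation}\label{eq:step}
[f]_{\sigma-1}\leq C\big(\|If\|_{H^s(\cM_{O_c})}+[f]_{\sigma-2}\big),\qquad0\leq\sigma\leq s.
\end{equation}
The main step is to remove the last term.

\begin{prop}\label{prop:blowup}
Fix $k=k_0\geq\max(n+2,N_0)$. There are $c_0>0$ and $C$ such that
$$
[f]_{-2}\leq C\|If\|_{L^2(\cM_{O_c})},\qquad0<c\leq c_0,\quad f\in L^2_\loc(O_c).
$$
\end{prop}

\begin{proof}
It suffices to treat $f\in L^2(O_c)$. Indeed, in general we can apply that case to $O_{c'}$, $c'<c$, and let $c'\to c$ for each fixed $(r,b)$. For $f\in L^2(O_c)$ we have $\|\phi f_{r,b}\|_{L^2}\leq Cr^{-(n+1)/2}\|f\|_{L^2}$, so $[f]_{-2}$ is finite.

If the claim is false, there are $c^i\to0$ and $f^i\in L^2(O_{c^i})$ with $[f^i]_{-2}=1$ and $\|If^i\|_{L^2}\to0$. Choose $(r^i,b^i)$ so that $F^i=(r^i)^kf^i_{r^i,b^i}$ satisfies $\|\phi F^i\|_{H^{-2}}\geq1/2$. Then $(r^i,b^i,c^i)\to0$. By \eqref{eq:scale} and \eqref{eq:step},
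$$
[F^i]_{-2}=1,\qquad[F^i]_{-1}\leq C.
$$
By Rellich's theorem, a subsequence converges in $H^{-2}_\loc(\HH)$ to some $F$. We have $[F]_{-2}\leq1$ and $\phi F\neq0$.

Fix $R>0$, $B\in\RR^{n-1}$ and $\kappa\in\cK$, and let $\theta^i=(r^iR,b^i+r^iB,c^i)$, which tends to $0$. By Lemma~\ref{lem:data},
$$
\|A_{\theta^i}F^i_{R,B}\|_{L^2}\leq C(r^i)^k(r^iR)^{-N_0}\|If^i\|_{L^2}\to0.
$$
Proposition~\ref{prop:interior}(ii) therefore gives
\begin{equation}\label{eq:limit}
A_0F_{R,B}=0\qquad\text{for all }R,\ B,\ \kappa.
\end{equation}
Now Proposition~\ref{prop:interior}(i), with $\theta=0$, yields $[F]_{s-1}\leq C[F]_{s-2}$ for all $s\geq0$. So every $[F]_s$ is finite, and by Sobolev embedding $F$ is continuous with $|F(R^2,B)|\leq CR^{-k}$. Evaluating \eqref{eq:limit} at $z=(1,0)$ by means of \eqref{eq:polar}, we find
$$
\int\kappa(\lambda,\omega)\int_\RR F_{R,B}(1+\lambda t+t^2,t\omega)\,dt\,d\lambda\,d\omega=0.
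$$
The inner integral is a continuous even function of $(\lambda,\omega)$, and $\kappa$ is arbitrary, so it vanishes for $|\lambda|<1$. Its vanishing at $\lambda=0$ is the hypothesis of Lemma~\ref{lem:liouville}. Hence $F=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of the theorem]
Given $s\geq0$, take $k\geq\max(k_0,N_s)$. Only $r\leq1$ contributes to $[f]_{-2}$, so Proposition~\ref{prop:blowup} remains true for this $k$, with the same $c_0$. Finitely many applications of \eqref{eq:step} give
$$
[f]_{s-1}\leq C\|If\|_{H^s(\cM_{O_c})}.
$$
Choose $\psi\in\CI_c(\HH)$ such that the functions $\psi\circ D_{r,b}^{-1}$, for $r\in2^{\ZZ}$ and $b\in r\ZZ^{n-1}$, form a partition of unity on $\HH$. By \eqref{eq:scale},
$$
\|(\psi\circ D_{r,b}^{-1})\,x^Nf\|_{H^{s-1}}\leq Cr^{2N-2s}\|x^N\psi f_{r,b}\|_{H^{s-1}}\leq Cr^{2N-2s-k}[f]_{s-1}.
$$
Only bounded $r$ occur, each with $O(r^{1-n})$ values of $b$. For an integer $N$ with $2N\geq2s+k+n$ the pieces are thus summable in $H^{s-1}(\RR^n)$, and \eqref{eq:main} follows.
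\end{proof}

The argument is already complete if the data norm is taken over all of $\cG$, including the geodesics that miss $X$, which is the norm that arises in the proof in \cite{UV}. We finish by passing to the norm on $\cM_{O_c}$ in the statement.

\begin{proof}[End of the proof of Lemma~\ref{lem:data}]
Use $(\rho,y)$ as coordinates. By (a), the geodesics in question, which are close to those tangent to $\pa X$ at $p$, have smooth coordinates $(d,y_0,\omega)$. Here $d$ is the maximum of $\rho$ on the geodesic, $(d,y_0)$ is the point where it is attained, and $\omega$ is the direction there. If $u\in H^s(\cM)$ extends $If|_{\cM_{O_c}}$, then $If=1_{\{d>0\}}u$ on $\cG$.

We claim that on $\cG\cap\{d=0\}$ the traces $\pa_d^ju$, $0\leq j<s-1/2$, vanish. Assume $s>1/2$, and let $m$ be the largest such $j$. For a test function $\eta(y_0,\omega)$ with small support, $W(d)=\int u\eta\,dy_0\,d\omega$ is $C^m$ near $0$ by Sobolev embedding. By the Morse lemma we may parametrize the geodesics so that $\rho=d-t^2$. Changing variables from $y_0$ to $y$ gives, for small $d>0$,
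$$
W(d)=\int_{|t|<\sqrt d}\int f(d-t^2,y)\,e(t,d,y)\,dy\,dt,
$$
with $e$ smooth and compactly supported in $y$. The map $\rho\mapsto f(\rho,\cdot)$ is $C^m$ with values in $L^2$, up to $\rho=0$. Expanding $f$ and $e$ we obtain $W(d)=\sqrt d\,Q(d)+o(d^m)$, with $Q$ a polynomial. This expansion contains no integer powers of $d$, so the Taylor polynomial of $W$ of degree $m$ vanishes. The claim follows.

If a function in $H^s$ of a half space has vanishing traces of all orders below $s-1/2$, its extension by zero is controlled in $H^\sigma$ whenever $0\leq\sigma\leq s$ and $\sigma-1/2\notin\ZZ$ \cite[Chapter~1, Theorems 11.4 and 11.5]{LM}. For such $\sigma$, therefore,
$$
\|\psi If\|_{H^\sigma(\cM)}\leq C\|\psi u\|_{H^s(\cM)}\leq Cr^{-2s-2}\|u\|_{H^s(\cM)}.
$$
If $s-1/2\notin\ZZ$, take $\sigma=s$ and use \eqref{eq:data}.

Otherwise take the integer $\sigma=s-1/2$. It then suffices to recall why $L_a$ gains half a derivative. By Santal\'o's formula,
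$$
L_aL_a^*F(z)=\int_{S_zU}\int a(z,v)\,\overline{a(\gamma_{z,v}(t),\dot\gamma_{z,v}(t))}\,F(\exp_ztv)\,dt\,dv.
$$
The substitution $z+w=\exp_ztv$ puts this in the form of Lemma~\ref{lem:kernel} with $m=1$. So $L_aL_a^*$ maps $H^{-1/2}$ to $H^{1/2}$, and hence $L_a$ maps $L^2$ to $H^{1/2}$. Differentiating under the integral sign, we see that $L_a$ maps $H^\sigma$ to $H^{\sigma+1/2}$, with norm at most $C\|a\|_{C^l}$ for some $l$.
\end{proof}

\begin{rem}\label{rem:uniform}
Replace $X$ by $\{\rho>\rho_0\}$ and $g$ by a nearby metric, keeping the coordinates $(\tilde x,y)$ and allowing $c$ to have either sign. Then $\phi f_{r,b}\neq0$ implies $|\theta|\leq C(|c|+|\rho_0|)^{1/2}$. The constants in Proposition~\ref{prop:interior} and Lemma~\ref{lem:data} involve only finitely many derivatives of the metric, and are uniform in $\rho_0$. In Proposition~\ref{prop:blowup} we may let $\rho_0^i\to0$ and $g^i\to g$ in $\CI$ along the sequence, since \eqref{eq:ode} has the same limit. This proves the uniformity asserted in the introduction.
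\end{rem}

\begin{thebibliography}{99}
\bibitem{B} J. Bohr, \emph{Stability of the non-abelian X-ray transform in dimension $\geq3$}, arXiv:2008.07951.
\bibitem{FSU} B. Frigyik, P. Stefanov and G. Uhlmann, \emph{The X-ray transform for a generic family of curves and weights}, J. Geom. Anal. 18 (2008), 89--108.
\bibitem{HJS} A. Hassell, Q. Jia and E. Sussman, \emph{Lecture notes on non-elliptic Fredholm theory}, arXiv:2604.18956.
\bibitem{K} V. Krishnan, \emph{A support theorem for the geodesic ray transform of functions}, arXiv:0711.3936.
\bibitem{LM} J.-L. Lions and E. Magenes, \emph{Non-homogeneous boundary value problems and applications, Vol.~I}, Springer, 1972.
\bibitem{M} R. B. Melrose, \emph{Spectral and scattering theory for the Laplacian on asymptotically Euclidian spaces}, in: Spectral and scattering theory (Sanda, 1992), Dekker, 1994, 85--130.
\bibitem{S} L. Simon, \emph{Schauder estimates by scaling}, Calc. Var. Partial Differential Equations 5 (1997), 391--407.
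\bibitem{SU} P. Stefanov and G. Uhlmann, \emph{Integral geometry of tensor fields on a class of non-simple Riemannian manifolds}, Amer. J. Math. 130 (2008), 239--268.
\bibitem{SUV} P. Stefanov, G. Uhlmann and A. Vasy, \emph{Local and global boundary rigidity and the geodesic X-ray transform in the normal gauge}, Ann. of Math. 194 (2021), 1--95.
\bibitem{UV} G. Uhlmann and A. Vasy, \emph{The inverse problem for the local geodesic ray transform}, with an appendix by H. Zhou, Invent. Math. 205 (2016), 83--120; arXiv:1210.2084.
\bibitem{V} A. Vasy, \emph{A semiclassical approach to geometric X-ray transforms in the presence of convexity}, arXiv:2012.14307.
\end{thebibliography}

\end{document}
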